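\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Local, size and online anti-Ramsey numbers of general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\bf local anti-Ramsey number} $AR_{loc}(H)$ is the least $N$ such that every properly edge-colored $K_N$ contains a rainbow copy of $H$. We determine it up to a constant factor for every graph $H$ with $m$ edges and maximum degree at most $m^{1-\eps}$, and asymptotically if the degeneracy of $H$ is also $o(\log m)$. We deduce the order of the size anti-Ramsey number of random graphs and of regular graphs that are far from bipartite. We also find the online anti-Ramsey number of every regular graph up to a logarithmic factor.
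\end{abstract}

\maketitle

\section{Introduction}

An edge-coloring is \emph{proper} if every color class is a matching, and a subgraph is \emph{rainbow} if no color occurs on it twice. We write $G\to H$ if each proper coloring of $G$ has a rainbow copy of $H$. There are several ways to measure how hard it is to force such a copy. The {\bf local anti-Ramsey number} $AR_{loc}(H)$ is the least $N$ with $K_N\to H$. Axenovich, Knauer, Stumpp and Ueckerdt~\cite{AKSU} introduced three further measures. The {\bf size anti-Ramsey number} $AR_s(H)$ is the least number of edges in a graph $G$ with $G\to H$. The {\bf online anti-Ramsey number} $AR_o(H)$ is the least number of edges with which Builder can force a rainbow $H$, when she presents edges one by one and Painter colors each of them at once, keeping the coloring proper. If Painter always takes the least available color, this number is denoted by $AR_{FF}(H)$.

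A guiding question in~\cite{AKSU} is which parameters of $H$ govern these functions. We answer it for $AR_{loc}$ under a mild condition on the maximum degree. Let $v(J)$, $e(J)$, $\delta(J)$ and $\Delta(J)$ be the order, size, minimum degree and maximum degree of a graph $J$, and put
$$\lambda(H)=v(H)+e(H)+\max_{J\subseteq H,\ e(J)\ge 1}\ \frac{e(J)^2}{v(J)\log v(J)}.$$
We prove in Theorem~\ref{thm:order} that, for every fixed $\eps>0$,
\begin{equation}\label{eq:main}
AR_{loc}(H)=\Theta(\lambda(H))\qquad\text{for all graphs $H$ with }\Delta(H)\le e(H)^{1-\eps}.
\end{equation}

\noindent
\textbf{Our Results.}
Suppose that we embed $H$ into a properly colored $K_N$ vertex by vertex, that $e$ colors have been used, and that the next vertex has $d$ embedded neighbors. At least $N-de$ host vertices create no repeated color. If the used colors behaved like a random set, there would be about $N(1-e/N)^d$ of them. Our main result, Theorem~\ref{thm:embed}, shows that the second estimate correctly predicts success for \emph{every} proper coloring, as long as the proportion $(1-e/N)^d$ stays above $N^{-\gamma}$ for a small constant $\gamma>0$.

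Besides~\eqref{eq:main}, this gives the asymptotic value of $AR_{loc}$ for graphs of sublogarithmic degeneracy, and the order of $AR_s$ for a large class of graphs. The degree condition cannot be omitted. A separate, short argument shows that $AR_o$ and $AR_{FF}$ have different orders of magnitude, which solves Problem~4 of~\cite{AKSU}. Table~\ref{tab:overview} gives an overview.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\centering\small
\begin{tabular}{lccc}
\toprule
$H$ & $AR_{loc}(H)$ & $AR_s(H)$ & $AR_o(H)$\\
\midrule
$\Delta\le m^{1-\eps}$ & $\Theta(\lambda(H))$ & $O(\lambda(H)^2)$ & $\le m^2$ \cite{AKSU}\\
\quad and degeneracy $o(\log m)$ & $(1+o(1))\max\{n,m\}$ & & \\
$d$-regular & $\Theta\big(dn+\frac{d^2n}{\log n}\big)$ & $\Theta\big(d^2n^2+\frac{d^4n^2}{\log^2 n}\big)^*$ & $\Omega\big(\frac{m^2}{\log n}\big)$\\
$G(n,p)$, $p\ge C/n$ & $\Theta\big(n^2p+\frac{n^3p^2}{\log n}\big)$ & $\Theta\big(n^4p^2+\frac{n^6p^4}{\log^2 n}\big)$ & \\
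\bottomrule
\end{tabular}
\vspace{0.5em}
\caption{Results for graphs with $n$ vertices and $m$ edges. The entry marked $^*$ assumes that $\Omega(m)$ edges must be deleted to make $H$ bipartite. The last row holds with high probability.}
\label{tab:overview}
\end{table}

\noindent
\textbf{Related Work.}
Babai~\cite{B} and Alon, Lefmann and R\"odl~\cite{ALR} showed that $AR_{loc}(K_n)=\Theta(n^3/\log n)$. Alon, Jiang, Miller and Pritikin~\cite{AJMP} considered general graphs with $n$ vertices and $m$ edges and proved a lower bound of order $m^2/(n\log n)$. Thus the lower bound in~\eqref{eq:main} is known, and the upper bound is new. Improving an upper bound from~\cite{AJMP}, Gilboa and Hefetz~\cite{GH} obtained $AR_{loc}(H)\le dm-d+n$ for $d$-degenerate $H$. For $d$-regular graphs these results leave a gap of order $\min\{d,\log n\}$.

The asymptotic value of $AR_{loc}$ was found for trees by Montgomery, Pokrovskiy and Sudakov~\cite{MPS}, with no degree condition, and for graphs of bounded maximum degree by Ehard, Glock and Joos~\cite{EGJ}. See~\cite{BMMP} for a much more precise result on paths. Alon~\cite{A} proved that $AR_s(K_n)=\Theta(n^6/\log^2n)$. For $AR_o(K_n)$, the bounds in~\cite{AKSU} have orders $n^3$ and $n^4$.

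Our embedding is a random greedy process along a degeneracy order, as used for graph packing in~\cite{ABHP}. Rescaling the weights of surviving options so that they form martingales is an idea from Johansson's coloring method, see~\cite{MR}. Alon, Pokrovskiy and Sudakov~\cite{APS} showed that randomly chosen color classes form a pseudorandom graph. We prove a statement of this kind with a matrix martingale, as in~\cite{CM}.

\smallskip

\noindent
\textbf{Organization of the Paper.}
\begin{itemize}
\item In Section~\ref{sec:painter} we analyze a random strategy for Painter, which gives our lower bounds.
\item In Section~\ref{sec:local} we state the embedding theorem, derive our results on $AR_{loc}$, and prove the theorem.
\item In Sections~\ref{sec:size} and~\ref{sec:online} we treat $AR_s$ and $AR_o$.
\end{itemize}
Logarithms are natural. We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a matrix.

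\section{Avoiding Rainbow Copies}\label{sec:painter}

Random colorings were used for lower bounds in~\cite{B,AJMP,A}. We need a version that also works online. Fix a positive integer $D$ and let $P=1000D$. An edge is \emph{light} if both its ends have degree less than $D$ just before it is presented. For each light edge Painter \emph{proposes} a uniformly random color from $[P]$, and uses it if the coloring stays proper. Every other edge gets a completely new color outside $[P]$.

\begin{lemma}\label{lem:painter}
Fix a strategy of Builder on a given vertex set. Let $F$ be a graph on at most $n$ of these vertices with $f\ge 50n$ edges. The probability that all edges of $F$ are presented, are light, and get distinct colors is at most
$$(n+1)\exp(-f/16)+\exp\big(-f^2/(8000D)\big).$$
\end{lemma}
\begin{proof}
We keep at most $n+1$ counters. One counts the light edges of $F$ whose proposal is rejected. For each $x\in V(F)$, another counts the light edges at $x$ whose proposal already occurs on $F$, together with the light edges of $F$ whose proposal already occurs at $x$. There are at most $D$ light edges at any vertex. So for each counter the conditional probabilities of an increase sum to at most $2Df/P=f/500$. By the Chernoff bound for adapted indicators, the counter reaches $f/16$ with probability at most $(16\mathrm{e}/500)^{f/16}\le\exp(-f/16)$.

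Now let $xy$ be one of the last $\lceil f/2\rceil$ edges of $F$ to be presented. Suppose that all counters are below $f/16$, that $xy$ and the earlier edges of $F$ are light, and that the earlier edges have distinct colors. Then at least $\lfloor f/2\rfloor-3f/16-2n\ge f/4$ colors of $[P]$ occur on $F$ but at neither $x$ nor $y$. Hence $xy$ repeats a color with probability at least $f/(4P)$. The probability of escaping this $\lceil f/2\rceil$ times is at most $\exp(-f^2/(8P))$.
\end{proof}

\begin{corollary}\label{cor:offline}
There is $c>0$ with the following property. Let $n\ge2$, let $G$ have at most $n^6$ vertices, and let $\mathcal F$ consist of at most $n^{6n}$ subgraphs of $G$, each with $f$ edges and at most $n$ vertices. If every proper coloring of $G$ makes a member of $\mathcal F$ rainbow, then
$$\Delta(G)+1\ge c\Big(f+\frac{f^2}{n\log n}\Big).$$
\end{corollary}
\begin{proof}
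Vizing's theorem gives $\Delta(G)+1\ge f$. This suffices if $f\le Cn\log n$, where $C$ is a large constant. Otherwise present the edges of $G$ in any order and take $D=\Delta(G)$, so that all edges are light. If $D\le f^2/(Cn\log n)$, then Lemma~\ref{lem:painter} and a union bound give a proper coloring with no rainbow member of $\mathcal F$.
\end{proof}

\section{Local Anti-Ramsey Numbers}\label{sec:local}

\begin{theorem}[Embedding Theorem]\label{thm:embed}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all large $N$. Let $H$ be a graph with $\Delta(H)\le N^{1-\eps}$, $v(H)\le N-N^{1-\gamma}$ and $e(H)<N$. If
$$\Big(1-\frac{e(J)}{N}\Big)^{\delta(J)}\ge N^{-\gamma}\qquad\text{for every nonempty subgraph $J$ of $H$,}$$
then $K_N\to H$.
\end{theorem}

We first derive the consequences.

\begin{theorem}\label{thm:order}
There is $c>0$, and for every $\eps>0$ there is $C_\eps$, such that every graph $H$ with $1\le\Delta(H)\le e(H)^{1-\eps}$ satisfies
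$$c\,\lambda(H)\le AR_{loc}(H)\le C_\eps\,\lambda(H).$$
In particular, $AR_{loc}(H)=\Theta(dn+d^2n/\log n)$ for all $d$-regular $n$-vertex graphs with $d\ge1$.
\end{theorem}
\begin{proof}
Let $J\subseteq H$ have $n$ vertices and $f\ge1$ edges, and let $N=AR_{loc}(J)$. Then $N=\Omega(f+f^2/(n\log n))$. This is trivial if $N>n^6$, and otherwise it is Corollary~\ref{cor:offline} for the copies of $J$ in $K_N$. Together with $AR_{loc}(H)\ge v(H)$ this proves the lower bound.

For the upper bound let $N=\lceil C\lambda(H)\rceil$, where $C$ is large in terms of $\eps$. Every $J\subseteq H$ with an edge has $e(J)\le N/2$ and
$$\frac{\delta(J)e(J)}{N}\le\frac{2e(J)^2}{v(J)N}\le\frac{2\log N}{C}.$$
So $(1-e(J)/N)^{\delta(J)}\ge N^{-4/C}$, and Theorem~\ref{thm:embed} applies.

If $H$ is $d$-regular, then $d\le\sqrt{2e(H)}$, and $e(J)\le d\,v(J)/2$ with equality for $J=H$. This gives the last statement.
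\end{proof}

Thus a regular graph has local anti-Ramsey number linear in its number of edges exactly when its degree is $O(\log n)$. The hypercubes are an example. Below this range the leading constant is $1$.

\begin{theorem}\label{thm:asymptotic}
Fix $\eps>0$. Consider graphs $H$ with $m=\max\{v(H),e(H)\}\to\infty$, maximum degree at most $m^{1-\eps}$ and degeneracy $o(\log m)$. Then $AR_{loc}(H)=(1+o(1))m$.
\end{theorem}
\begin{proof}
As $K_N$ has a proper coloring with $N$ colors, $AR_{loc}(H)\ge m$. For fixed $\eta>0$ and $N=\lceil(1+\eta)m\rceil$ we have $(1-e(J)/N)^{\delta(J)}\ge(\eta/(1+\eta))^{o(\log m)}=N^{-o(1)}$ for all $J\subseteq H$. Now apply Theorem~\ref{thm:embed}.
\end{proof}

Both theorems are false without a degree condition, as we see by taking $s$ large and $t\to\infty$ below.

\begin{proposition}\label{prop:hubs}
If $s$ is large and $t\ge\exp(s)$, then $\lambda(K_{s,t})=O(st)$ but $AR_{loc}(K_{s,t})=\Omega(s^2t/\log s)$.
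\end{proposition}
\begin{proof}
The first claim holds since $e(J)\le s\,v(J)$ for all $J\subseteq K_{s,t}$. Let $N=\lfloor cs^2t/\log s\rfloor$ with $c>0$ small. Then $K_N$ contains at most $N^s(\mathrm{e}N/t)^t\le s^{3t}$ copies of $K_{s,t}$. By Lemma~\ref{lem:painter} with $D=N$, each is rainbow with probability less than $s^{-3t}$.
\end{proof}

\subsection{The embedding process}
The rest of this section proves Theorem~\ref{thm:embed}. We may assume $\eps\le1/2$. Put
$$R=N^\gamma,\qquad \sigma=N^{-\eps/2},\qquad \alpha=1+R^{-4}.$$
We write $a\lesssim b$ if $a\le R^Cb$ for large $N$, where $C$ is an absolute constant. So constants and powers of $\log N$ are $\lesssim1$. Only finitely many exponents $C$ occur, and we take $\gamma$ so small that $R^C\sigma^{1/4}\to0$ for all of them.

Number the vertices of $H$ as $1,\dots,n$ so that $t$ has minimum degree in $H_t=H[\{1,\dots,t\}]$. Let $\Gamma^-(t)$ and $\Gamma^+(t)$ be the sets of earlier and later neighbors of $t$. Put $d_t=|\Gamma^-(t)|$ and $e_t=e(H_t)$. The hypothesis gives $(1-e_t/N)^{d_t}\ge1/R$, and hence $d_te_t\le N\log R$. Since $td_t\le2e_t$ and $d_t<t$, we get
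\begin{equation}\label{eq:degrees}
d_te_t\lesssim N,\qquad td_t^2\lesssim N,\qquad d_t\lesssim N^{1/3},\qquad \sum_td_t^2=O(N\log^2N).
\end{equation}
By the Cauchy--Schwarz inequality and $\Delta(H)\le\sigma^2N$, also
\begin{equation}\label{eq:forward}
\sum_{v\in\Gamma^+(t)}d_v\lesssim\sigma N\qquad\text{for every }t.
\end{equation}

Fix a proper coloring $\chi$ of $K_N$. The letters $x,y,z$ denote vertices of $K_N$, and $c$ denotes a color. A \emph{resource} is a color or a vertex of $K_N$. In step $t$ we choose the image $\phi(t)$ of $t$. An \emph{item} is a pair $(v,x)$, standing for the option $\phi(v)=x$. After step $t<v$ it requires the resources
$$S_t(v,x)=\{x\}\cup\{\chi(x\phi(u)):u\in\Gamma^-(v),\ u\le t\}.$$
We maintain weights $w_t(q)$ on resources and $Z_t(v,x)$ on items, all equal to $1$ for $t=0$. A used resource will have weight $0$, and an unused one will have weight at least $1$. An item is \emph{alive} if its weight is positive, and in that case it will require only unused resources. To \emph{delete} an item is to set its weight to $0$ permanently. Let $M_t$ be the symmetric matrix with zero diagonal and $M_t(x,y)=w_t(\chi(xy))-1$ for $x\ne y$.

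Within step $t$ we write $w,M,S$ for $w_{t-1},M_{t-1},S_{t-1}$, and $Z$ for the current item weights. The step runs as follows.
\begin{enumerate}[label=(S\arabic*),itemsep=3pt]
\item If $\|M\|>R^3\sqrt N$, halt.
\item Delete every alive item $(v,x)$ with $v\ge t$ and $\prod_{q\in S(v,x)}w(q)>2R^2$.
\item Delete $(t,z)$ if $|\sum_xZ(v,x)M(x,z)|>N/(R^7\sqrt{d_v})$ for some $v\in\Gamma^+(t)$.
\item If $\sum_zZ(t,z)<(1-R^{-5})N$, halt. Otherwise let $\mu_t$ be the probability vector proportional to $Z(t,\cdot)$, and let $g_t=M\mu_t$.
\item For $v\in\Gamma^+(t)$, delete $(v,x)$ if $\sum_{u\in\Gamma^-(v),\,u\le t}|g_u(x)|>R^{-5}$.
\item Choose $z$ according to $\mu_t$ and set $\phi(t)=z$. This uses the resources in $S(t,z)$. Let $\E_t$ denote expectation over this choice, and let $h_t(q)$ be the probability that $q\in S(t,z)$. Put
$$w_t(q)=w(q)\,\frac{\1[q\notin S(t,z)]}{1-h_t(q)}.$$
For each alive item $(v,x)$ with $v>t$ put
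$$Y(v,x)=\1[S(v,x)\cap S(t,z)=\emptyset]\,\big(1+\1[v\in\Gamma^+(t)]\,M(x,z)\big),$$
$$\xi(v,x)=\frac{Y(v,x)}{\E_tY(v,x)},\qquad Z_t(v,x)=Z(v,x)\,\xi(v,x).$$
\end{enumerate}
Suppose that $(v,x)$ survives the step and $v\in\Gamma^+(t)$. Its new color $\chi(xz)$ was unused before the step because $1+M(x,z)>0$, and it is not in $S(t,z)$ because $\chi$ is proper. So alive items indeed require only unused resources. If the process completes all $n$ steps, then $\phi$ is a rainbow embedding. If it halts, all sequences considered below are kept constant from then on.

The \emph{load} of a resource is $\Lambda_t(q)=1-\prod_{s\le t}(1-h_s(q))$. If $q$ is unused after step $t$, then
\begin{equation}\label{eq:load}
w_t(q)=\frac1{1-\Lambda_t(q)}\qquad\text{and}\qquad\Lambda_t(q)-\Lambda_{t-1}(q)=\frac{h_t(q)}{w_{t-1}(q)}.
\end{equation}
Apart from deletions, all weights are martingales. The main task will be to show that the loads stay small, so that (S2) deletes few items. We begin with bounds that hold surely.

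\begin{lemma}\label{lem:basic}
After {\rm(S2)} every item has weight at most $4R^2$. In every step $t$ that reaches {\rm(S6)},
$$\mu_t(z)\le\frac{5R^2}N,\qquad w_t(q)\le3R^2,\qquad M_t(x,y)\le\frac{15R^4e_t}N,\qquad \|g_t\|\lesssim1,$$
and $\E_tY(v,x)\ge1-2R^{-5}$ for all alive items with $v>t$.
\end{lemma}
\begin{proof}
We use induction on $t$. First assume that the bound on item weights holds in step $t$. Then (S4) gives the bound on $\mu_t$, and (S1) gives $\|g_t\|\le\|M\|\|\mu_t\|\lesssim1$. Since $\chi$ is proper, $h_t(c)\le5R^2d_t/N$, and so $\Lambda_t(c)\le5R^2e_t/N$. A weight $w(q)$ increases only if $q$ is required by an alive item, in which case $w(q)\le2R^2$ by (S2). Hence $w_t\le3R^2$. The bound on $M_t$ follows, because $w_t(c)-1=w_t(c)\Lambda_t(c)$ for unused $c$.

For an alive item $(v,x)$ let $\bar h_t=\sum_{q\in S(v,x)}h_t(q)\le5R^2(1+d_vd_t)/N$, and let $j_t=\1[v\in\Gamma^+(t)]$. Then
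\begin{equation}\label{eq:EY}
0\le1+j_tg_t(x)-\E_tY(v,x)\le\bar h_t\big(1+15R^4j_te_t/N\big).
\end{equation}
As $\bar h_t\lesssim N^{-1/3}$, the bound on $\E_tY$ follows from (S5).

It remains to bound the weight of an item $(v,x)$ that is alive after (S2) in step $t+1$. Let $\Pi_s=\prod_{q\in S_s(v,x)}w_s(q)$. In each step $s\le t$ we have $\Pi_s/\Pi_{s-1}\ge Y(v,x)\exp(\bar h_s)$, while~\eqref{eq:EY} gives
$$-\log\E_sY(v,x)\le\bar h_s+O\big(\bar h_s^2+j_s|g_s(x)|+j_s\bar h_sR^4e_s/N\big).$$
By (S5), $\sum_sj_s|g_s(x)|\le R^{-5}$. By~\eqref{eq:degrees}, both $\sum_s\bar h_s^2$ and $\sum_sj_s\bar h_se_s/N$ are $\lesssim(1+d_v^2)/N\lesssim N^{-1/3}$. So the error terms sum to $o(1)$, and $Z_t(v,x)\le2\Pi_t\le4R^2$.
\end{proof}

Next we bound the effect of a single choice. Say that $z$ \emph{hits} an alive item $(v,x)$ in step $t$ if $Y(v,x)=0$. This requires one of the following:
\begin{enumerate}[label=(H\arabic*),start=0]
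\item $x=z$;
\item $\chi(x\phi(a))=\chi(z\phi(b))$, where $a\in\Gamma^-(v)$, $a<t$, $b\in\Gamma^-(t)$ and $a\ne b$;
\item $\chi(xz)=\chi(\phi(a)\phi(b))$, where $v\in\Gamma^+(t)$, $ab\in E(H_{t-1})$ and $a<b$.
\end{enumerate}
In each equation either of $x,z$ determines the other. The number of equations is at most $Nr(v,t)$, where
$$r(v,t)=\frac{1+d_vd_t+\1[v\in\Gamma^+(t)]\,e_t}{N}.$$
By~\eqref{eq:degrees},
\begin{equation}\label{eq:r}
\sum_{t<v}r(v,t)\le\frac{n+2d_ve_v}N\lesssim1,\qquad\text{and}\qquad r(v,t)\lesssim N^{-1/3}\ \text{ if }v\notin\Gamma^+(t).
\end{equation}
For alive items write
$$\zeta=\xi-1=\zeta'+\zeta'',\qquad\text{where }\zeta'(v,x)=\1[v\in\Gamma^+(t)]\,M(x,z).$$
For all other items put $\zeta=\zeta'=\zeta''=0$. We claim that for every possible $z$,
\begin{gather}
|\zeta(v,x)|\lesssim\1[z\text{ hits }(v,x)]+r(v,t),\label{eq:zeta}\\
\sum_x\big(|\zeta'(v,x)|+|\zeta''(v,x)|\big)\lesssim Nr(v,t),\qquad\sum_x|\zeta''(v,x)|\lesssim N^{2/3}.\label{eq:zetasum}
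\end{gather}
Indeed, a hit has probability $\lesssim r(v,t)$, and $0\le Y-1\lesssim r(v,t)$ if there is no hit. This gives~\eqref{eq:zeta}. At most $Nr(v,t)$ items at $v$ are hit, and $\sum_x|M(x,z)|\lesssim e_t$. This gives the first part of~\eqref{eq:zetasum}, and also the second part when $v\notin\Gamma^+(t)$. If $v\in\Gamma^+(t)$, then~\eqref{eq:EY} gives, for alive items,
$$|\zeta''(v,x)|\lesssim\1[S(v,x)\cap S(t,z)\ne\emptyset]+|g_t(x)|+N^{-1/3}.$$
The sum over $x$ is $\lesssim1+d_vd_t+\sqrt N+N^{2/3}\lesssim N^{2/3}$, as claimed.

Finally, few items are lost in (S3) and (S5). Since $\|MZ(v,\cdot)\|^2\lesssim N^2$, each $v\in\Gamma^+(t)$ causes $\lesssim d_v$ deletions in (S3). The vector $\sum_u|g_u|$ in (S5) has norm $\lesssim d_v$, so $\lesssim d_v^2$ of its entries ever exceed $R^{-5}$. By~\eqref{eq:degrees} and~\eqref{eq:forward}, for each vertex of $H$ and over the whole process,
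\begin{equation}\label{eq:deleted}
\text{(S3) deletes $\lesssim\sigma N$ of its items, and (S5) deletes $\lesssim N^{2/3}$.}
\end{equation}

\subsection{Two martingales}
We use the matrix Azuma inequality~\cite[Theorem~7.1]{T} in the following form. If $A_1,A_2,\dots$ is a finite martingale difference sequence of symmetric $N\times N$ matrices with $\|A_t\|\le b_t$ for fixed numbers $b_t$, then $\|\sum_tA_t\|\ge s$ has probability at most $2N\exp(-s^2/(8\sum_tb_t^2))$.

\begin{lemma}\label{lem:martingales}
With probability $1-o(1)$, the process does not halt in {\rm(S1)}, and for every $v$ the net change of $\sum_xZ(v,x)$ caused by {\rm(S6)} in the steps $t<v$ is at least $-R^{-6}N$.
\end{lemma}
\begin{proof}
The matrices $M_t$ form a martingale with $M_0=0$. Color classes are matchings and $\sum_ch_t(c)=d_t$, so
$$\|M_t-M_{t-1}\|\le\sum_c|w_t(c)-w_{t-1}(c)|\le6R^2d_t.$$
By~\eqref{eq:degrees}, $\|M_t\|>R^3\sqrt N$ has probability at most $2N\exp(-\Omega(R^2/\log^2N))$.

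The change for $v$ in step $t$ is $\sum_xZ(v,x)\zeta(v,x)$, which has mean zero. If $t\notin\Gamma^-(v)$, its absolute value is $\lesssim1+d_vd_t$ by~\eqref{eq:zetasum}. The squares of these bounds sum to $\lesssim N^{5/3}$. If $t\in\Gamma^-(v)$, then by~\eqref{eq:zetasum} and~\eqref{eq:deleted} the change differs by $\lesssim N^{2/3}$ from the sum tested in (S3). As $d_v\lesssim N^{1/3}$, its absolute value is at most $2N/(R^7\sqrt{d_v})$. Altogether the squared bounds sum to at most $5N^2R^{-14}$. By Azuma's inequality, the claim for $v$ fails with probability at most $\exp(-R^2/10)$. A union bound over $t$ and $v$ finishes the proof.
\end{proof}

\subsection{The loads}
The next lemma is the core of the proof.

\begin{lemma}[Load Lemma]\label{lem:colors}
Let $T$ be a vertex of $H$ with $d_T\ge1$. There are random variables $X_T(c)\ge0$ such that
$$\Lambda_t(c)\le\alpha^2e_T/N+X_T(c)$$
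whenever $t\le T$ and $c$ is unused after step $t$, and
$$\E\max_y\sum_{x\ne y}X_T(\chi(xy))\lesssim\frac{\sqrt\sigma N}{d_T}.$$
\end{lemma}
\begin{proof}
In this proof all vertices and edges of $H$ are taken from $H_T$, and an edge is written as $uv$ with $u<v$. Let $k=d_T$, $\Delta=\Delta(H_T)$ and $\rho_t=\sum_{v>t}d_vr(v,t)$. We have
\begin{equation}\label{eq:k}
e_T\lesssim\frac Nk,\qquad\Delta\lesssim\frac N{k^2},\qquad\Delta\lesssim\frac{\sigma N}k,\qquad\rho_t\lesssim\frac{\sigma N}k,\qquad\sum_t\rho_t\lesssim\frac Nk.
\end{equation}
The first two bounds follow from~\eqref{eq:degrees} and $\Delta\le T$. The third is the geometric mean of the second and $\Delta\le\sigma^2N$. The last two follow from~\eqref{eq:forward} and~\eqref{eq:r}.

Let $y^c$ be the vertex joined to $y$ in color $c$. Terms involving $y^c$ are omitted if there is no such vertex. For a color $c$ that is unused after step $t$, define a forecast of its load by
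$$F_t(c)=\Lambda_t(c)+\frac{\alpha}{Nw_t(c)}\sum_{uv:\,u\le t<v}Z_t(v,\phi(u)^c)+\frac{\alpha^2}{N^2}\sum_{uv:\,t<u}\ \sum_yZ_t(u,y)Z_t(v,y^c).$$
Then $\Lambda_t(c)\le F_t(c)$ and $F_0(c)\le\alpha^2e_T/N$.

Consider step $t$. Deletions only decrease the forecast. By~\eqref{eq:load} and (S4),
$$\Lambda_t(c)-\Lambda_{t-1}(c)=\frac1{w(c)}\sum_{u\in\Gamma^-(t)}\mu_t(\phi(u)^c)\le\frac\alpha{Nw(c)}\sum_{u\in\Gamma^-(t)}Z(t,\phi(u)^c),$$
so the growth of the load is paid for by the terms with $v=t$, which disappear. Let $I=\1[c\notin S(t,z)]$ and $h=h_t(c)$. If $c$ stays unused, then $F_t(c)-F_{t-1}(c)\le A_t(c)+B_t(c)+C_t(c)$, where
\begin{align*}
A_t(c)&=\frac{I\alpha}{Nw(c)}\sum_{uv:\,u<t<v}Z(v,\phi(u)^c)\big((1-h)\xi(v,\phi(u)^c)-1\big),\\
B_t(c)&=I\sum_{v\in\Gamma^+(t)}\Big(\frac{\alpha(1-h)}{Nw(c)}Z(v,z^c)\xi(v,z^c)-\frac{\alpha^2}{N^2}\sum_yZ(t,y)Z(v,y^c)\Big),\\
C_t(c)&=\frac{I\alpha^2}{N^2}\sum_{uv:\,t<u}\ \sum_yZ(u,y)Z(v,y^c)\big(\xi(u,y)\xi(v,y^c)-1\big).
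\end{align*}
Here $Z$ denotes the weights after (S5). All three quantities are defined to be zero if $c$ was used earlier or the process has halted.

The items in $A_t(c)$ require $c$, so $I\xi=\xi$ for them. Since $\E_t\xi=1$ and $\E_tI=1-h$, we get $\E_tA_t(c)=0$. Also $\E_tB_t(c)\le0$, because
$$\xi(v,z^c)\le\frac{w(c)}{1-2R^{-5}},\qquad\mu_t(z)\le\frac{Z(t,z)}{(1-R^{-5})N},\qquad\alpha(1-2R^{-5})(1-R^{-5})\ge1.$$
We will show that
\begin{gather}
\sum_{t,c}|\E_tC_t(c)|\lesssim N^{5/6}/k,\label{eq:drift}\\
\E\sum_{t,c}\big(A_t(c)^2+B_t(c)^2+C_t(c)^2\big)\lesssim\sigma N/k^2.\label{eq:variance}
\end{gather}
These imply the lemma. Indeed, let $X'(c)=\sum_t|\E_tC_t(c)|$. Let $X''(c)$ be the largest absolute value of the martingale obtained by centering and summing the variables $A_t(c)+B_t(c)+C_t(c)$. Then $X_T=X'+X''$ has the first required property. The colors at any vertex $y$ are distinct, so
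$$\sum_{x\ne y}X_T(\chi(xy))\le\sum_cX'(c)+\Big(N\sum_cX''(c)^2\Big)^{1/2}.$$
By Doob's $L^2$ inequality, the expectation of the right side is $\lesssim N^{5/6}/k+\sqrt\sigma N/k\lesssim\sqrt\sigma N/k$.

\smallskip
\noindent\emph{The drift.}
Summing over $c$ and $y$ amounts to summing over ordered pairs of distinct vertices $y$ and $x=y^c$. Fix an edge $uv$ with $t<u$, and write $\zeta_y=\zeta(u,y)$ and $\zeta_x=\zeta(v,x)$, and similarly for $\xi,\zeta',\zeta''$. As $\E_t\zeta=0$ and $|\zeta|\lesssim1$, each pair of alive items satisfies
$$\big|\E_t[I(\xi_y\xi_x-1)]\big|\lesssim\big|\E_t[\zeta'_y\zeta'_x]\big|+\E_t\Big[|\zeta''_y\zeta_x|+|\zeta'_y\zeta''_x|+(1-I)(|\zeta_y|+|\zeta_x|)\Big].$$
Sum over $x,y$ and divide by $N^2$. Given $z$ and one of $x,y$, at most $d_t$ choices of the other have $\chi(xy)\in S(t,z)$. So by~\eqref{eq:zetasum} the second term contributes $\lesssim N^{-1/3}(r(u,t)+r(v,t))$.

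The first term vanishes unless $t$ is a common neighbor of $u$ and $v$. In that case $\E_t[\zeta'_y\zeta'_x]$ is the $(y,x)$ entry of $M\operatorname{diag}(\mu_t)M$. This matrix has norm $\lesssim1$, so its entries have average absolute value $\lesssim N^{-1/2}$. Summing over $t$ and using~\eqref{eq:r}, the edge $uv$ contributes $\lesssim N^{-1/3}+d_vN^{-1/2}\lesssim N^{-1/6}$. There are $e_T\lesssim N/k$ edges, which proves~\eqref{eq:drift}.

\smallskip
For~\eqref{eq:variance}, call a family of numbers indexed by $(t,c)$ \emph{small} if each has absolute value $\lesssim\sigma/k$ and their absolute values sum to $\lesssim N/k$. The squares of a small family sum to $\lesssim\sigma N/k^2$.

\smallskip
\noindent\emph{The terms $B_t$.}
We have $|B_t(c)|\lesssim\Delta/N$ and $\sum_c|B_t(c)|\lesssim|\Gamma^+(t)|$. By~\eqref{eq:k} this family is small.

\smallskip
\noindent\emph{The terms $C_t$.}
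Split $C_t(c)$ into two parts according to $\xi_y\xi_x-1=\zeta'_y+(\zeta''_y+\xi_y\zeta_x)$. By~\eqref{eq:zetasum}, the second part has absolute value $\lesssim(e_TN^{-1/3}+\rho_t)/N\lesssim\sigma/k$. Its absolute values, summed over $t$ and $c$, give
$$\lesssim\sum_{uv}\sum_{t<u}\big(r(u,t)+r(v,t)\big)\lesssim e_T.$$
So these parts form a small family.

The first part has the form $I\cdot(M\theta_c)(z)$, for a vector $\theta_c$ that does not depend on $z$. Here $\theta_c(y)=0$ unless $y^c$ exists, and $|\theta_c(y)|\lesssim\nu_t/N^2$, where $\nu_t$ is the number of edges $uv$ with $u\in\Gamma^+(t)$. Therefore
$$\sum_c\E_t(M\theta_c)(z)^2\lesssim\frac{\|M\|^2}N\sum_c\|\theta_c\|^2\lesssim\frac{\nu_t^2}{N^2}.$$
As $\nu_t\le e_T$ and $\sum_t\nu_t=\sum_{uv}d_u\lesssim e_TN^{1/3}$, the sum over $t$ is $\lesssim N^{1/3}/k^2$.

\smallskip
\noindent\emph{The terms $A_t$.}
A \emph{pattern} at step $t$ consists of an edge $uv$ with $u<t<v$ and one of the equations (H1) or (H2) for $v$, specified by its type and by $a,b$. For type (H1) we require $a\ne u$. There are at most $N\rho_t$ patterns at step $t$. Let $L_t(c,z)$ be the number of patterns whose equation holds for $x=\phi(u)^c$ and $z$.

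If (H1) holds with $a=u$ and $x=\phi(u)^c$, then $c\in S(t,z)$ and $I=0$. Also $h\lesssim r(v,t)$ whenever $d_v\ge1$. Hence~\eqref{eq:zeta} gives
$$|A_t(c)|\lesssim\frac{U_t(c)+L_t(c,z)}N,\qquad U_t(c)=\sum_{\substack{uv:\,u<t<v\\ \phi(u)^c\text{ exists}}}\big(r(v,t)+\1[\phi(u)^c=z]\big).$$
We have $U_t(c)\le\rho_t+\Delta$ and $\sum_cU_t(c)\le2N\rho_t$, so the family $U_t(c)/N$ is small. Since $\mu_t(z)\lesssim1/N$, it remains to prove that
\begin{equation}\label{eq:L}
\E\sum_t\sum_{c,z}L_t(c,z)^2\lesssim\sigma N^4/k^2,
\end{equation}
where $t$ ranges over the steps that reach (S6).

The inner sum counts ordered pairs of patterns $(u,v,a,b)$ and $(u',v',a',b')$, together with triples $(x,x',z)$ that satisfy three equations. The first is the equation of the first pattern in $x,z$. The second is the equation of the second pattern in $x',z$. The third is
$$\chi(x\phi(u))=\chi(x'\phi(u')),$$
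which we replace by $x=x'$ if $u=u'$. Any two of the three equations have at most $N$ common solutions. Form the loopless multigraph with edges $ab$, $a'b'$ and, if $u\ne u'$, also $uu'$. Call the pair of patterns \emph{generic} if this multigraph has a vertex $s$ of degree one.

For a generic pair, $\phi(s)$ occurs in only one equation, and only once in it. Fix the images of the other vertices involved. Since $\chi$ is proper, each solution of the other two equations allows at most one value of $\phi(s)$. So the expected number of solutions would be at most $1$ if the images were independent and uniform. By Lemma~\ref{lem:basic}, any $j\le6$ vertices receive prescribed images with probability at most $(5R^2/N)^j$. Thus the true expectation is $\lesssim1$. By~\eqref{eq:k}, generic pairs contribute $\lesssim\sum_t(N\rho_t)^2\lesssim\sigma N^4/k^2$ to~\eqref{eq:L}.

Every other pair contributes at most $N$. It suffices to show that there are $\lesssim\sigma N^3/k^2$ non-generic pairs, over all $t$. We distinguish two cases.
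\begin{itemize}[leftmargin=2em,itemsep=3pt]
\item Suppose $u'\in\{u,a,b\}$. Then also $a',b'\in\{u,a,b\}$, as there is no vertex of degree one. Given the first pattern, there are $O(1)$ choices for $u',a',b'$ and the type, and at most $\Delta$ for $v'$. This gives $\lesssim\Delta\sum_tN\rho_t\lesssim\sigma N^3/k^2$ pairs.

\item Suppose $u'\notin\{u,a,b\}$. Then the multigraph is a triangle, so $\{a,b\}=\{u,s\}$ and $\{a',b'\}=\{u',s\}$ for some vertex $s$.

If the first pattern has type (H1), then $b=u$. It is determined, together with $t$, by $v$, by $u,a\in\Gamma^-(v)$ and by $t\in\Gamma^+(u)$. If it has type (H2), it is determined, together with $t$, by $v$, by $u,t\in\Gamma^-(v)$ and by the neighbor $s$ of $u$. So there are at most $2\Delta\sum_vd_v^2\lesssim N^2/k^2$ choices for $t$ and the first pattern.

If the second pattern has type (H1), then $a'=s$ and $v'\in\Gamma^+(s)$. If it has type (H2), then $v'\in\Gamma^+(t)$. In both cases $u'\in\Gamma^-(v')$, so by~\eqref{eq:forward} there are $\lesssim\sigma N$ choices for it. This again gives $\lesssim\sigma N^3/k^2$ pairs.
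\end{itemize}
This proves~\eqref{eq:L}, and hence~\eqref{eq:variance} and the lemma.
\end{proof}

The loads of host vertices are easier to control.

\begin{lemma}\label{lem:vertices}
There are random variables $X(x)\ge0$ with $\E\sum_xX(x)\lesssim\sigma N$ such that $\Lambda_t(x)\le\alpha n/N+X(x)$ whenever $x$ is unused after step $t$.
\end{lemma}
\begin{proof}
Use the forecast $\Lambda_t(x)+\frac{\alpha}{Nw_t(x)}\sum_{v>t}Z_t(v,x)$, which starts at $\alpha n/N$. As before, the term $v=t$ pays for the growth of the load in step $t$. So while $x$ is unused, the forecast grows by at most
$$A_t(x)=\frac{\1[z\ne x]\,\alpha}{Nw(x)}\sum_{v>t}Z(v,x)\big((1-h_t(x))\xi(v,x)-1\big),$$
and $\E_tA_t(x)=0$. Put $A_t(x)=0$ if $x$ was used earlier or the process has halted, and let $X(x)$ be the largest absolute value of a partial sum.

If $z\ne x$, then $z$ hits $(v,x)$ for at most $(d_t+1)\Delta(H)$ vertices $v$, since $b$ determines $a$ in (H1). Moreover $\sum_{v>t}r(v,t)\le1+d_t+|\Gamma^+(t)|e_t/N$. By~\eqref{eq:zeta},
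$$|A_t(x)|\lesssim(1+d_t)\sigma^2,\qquad\sum_x|A_t(x)|\lesssim1+d_t+|\Gamma^+(t)|e_t/N.$$
Now~\eqref{eq:degrees} gives $\sum_{t,x}A_t(x)^2\lesssim\sigma^2N$. The lemma follows from Doob's inequality and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Completing the embedding}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Partition the vertices $v$ with $d_v\ge1$ into $O(R^4\log^2N)$ classes, so that within each class $d_v$ varies by a factor of at most $2$ and $e_v$ by a factor of at most $\alpha$. Apply Lemma~\ref{lem:colors} to the last vertex $T$ of each class. By Markov's inequality, with probability $1-o(1)$ we have
$$\max_y\sum_{x\ne y}X_T(\chi(xy))\le\frac{\sigma^{1/4}N}{d_T}\quad\text{for all these }T,\qquad\sum_xX(x)\le\sigma^{1/4}N,$$
and the conclusions of Lemma~\ref{lem:martingales} hold. We show that the process then does not halt.

Suppose it halts in step $v$, necessarily in (S4). If $d_v\ge1$, let $T$ be the last vertex in the class of $v$. Put
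$$s(x)=X(x)+\sum_{u\in\Gamma^-(v),\ \phi(u)\ne x}X_T(\chi(x\phi(u))).$$
Then $\sum_xs(x)\le3\sigma^{1/4}N$, so $s(x)\le R^{-2}$ for all but $\lesssim\sigma^{1/4}N$ vertices $x$.

Let $s(x)\le R^{-2}$, and let $(v,x)$ be alive after some step $t<v$. Compare the load of $x$ with $n/N$, and the load of each color in $S_t(v,x)$ with $e_v/N$. The total excess is at most
$$s(x)+(\alpha-1)+(\alpha^3-1)d_ve_v/N\le2R^{-2}.$$
By hypothesis, $1-n/N\ge1/R$ and $(1-e_v/N)^{d_v}\ge1/R$. In particular $1-e_v/N\ge1/R$ if $d_v\ge1$. Therefore
$$\prod_{q\in S_t(v,x)}\frac1{w_t(q)}=\prod_{q\in S_t(v,x)}(1-\Lambda_t(q))\ge\Big(1-\frac nN\Big)\Big(1-\frac{e_v}N\Big)^{d_v}\Big(1-\frac2R\Big)\ge\frac1{2R^2}.$$
So (S2) never deletes $(v,x)$.

Together with~\eqref{eq:deleted}, this shows that $\lesssim\sigma^{1/4}N$ items at $v$ are ever deleted. Each has weight $\lesssim1$ at that moment, by Lemma~\ref{lem:basic} and~\eqref{eq:zeta}. Thus deletions remove at most $R^{-6}N$ from the initial total weight $N$ at $v$. By Lemma~\ref{lem:martingales}, the total weight tested in (S4) is at least $(1-2R^{-6})N>(1-R^{-5})N$, a contradiction.
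\end{proof}

\section{Size Anti-Ramsey Numbers}\label{sec:size}

We always have $AR_s(H)\le\binom{AR_{loc}(H)}2$, and Alon~\cite{A} showed that this has the right order for cliques. We now obtain the same conclusion for a class of graphs of all densities. Let $b(H)$ be the least number of edges whose deletion makes $H$ bipartite. The idea of splitting the host graph by degree is taken from~\cite{AKSU,A}.

\begin{theorem}\label{thm:size}
Every graph $H$ on $n\ge2$ vertices satisfies
$$AR_s(H)=\Omega\Big(b(H)^2+\frac{b(H)^4}{n^2\log^2n}\Big).$$
Now fix $\eta>0$. Suppose that $H$ has $m\ge\eta n$ edges, $b(H)\ge\eta m$ and $\Delta(H)\le m^{1-\eta}$, and that $e(J)/v(J)\le m/(\eta n)$ for all nonempty $J\subseteq H$. Then
$$AR_s(H)=\Theta\big(AR_{loc}(H)^2\big)=\Theta\Big(m^2+\frac{m^4}{n^2\log^2n}\Big).$$
\end{theorem}
\begin{proof}
Let $G\to H$ have $s=AR_s(H)$ edges. We may assume that $b(H)\ge1$ and $s\le n^6/4$. After removing surplus isolated vertices, $G$ has at most $2s+n\le n^6$ vertices. The set $A$ of vertices of degree more than $\sqrt{2s}$ has size at most $\sqrt{2s}$. Delete all edges between $A$ and its complement. The resulting graph $G'$ has maximum degree at most $\sqrt{2s}$.

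Every copy of $H$ in $G$ has at least $b(H)$ edges in $G'$. Choose exactly $b(H)$ such edges from each copy, and let $\mathcal F$ be the resulting family. Every proper coloring of $G'$ extends to $G$, so it makes a member of $\mathcal F$ rainbow. The first statement now follows from Corollary~\ref{cor:offline}.

Under the further assumptions, $\lambda(H)=\Theta(m+m^2/(n\log n))$. So Theorem~\ref{thm:order} gives the matching upper bound.
\end{proof}

The theorem covers all regular graphs with $b(H)=\Omega(m)$. It also covers $G(n,p)$ for $p\ge C/n$, with $C$ a large constant. Indeed, Chernoff and union bounds show that with high probability this graph has $m=\Theta(n^2p)$, $b\ge m/4$ and $\Delta=O(np+\log n)$, and all its subgraphs have average degree $O(np)$. This gives the last row of Table~\ref{tab:overview}.

\section{Online Anti-Ramsey Numbers}\label{sec:online}

Let $H$ have $m$ edges and vertex cover number $\tau$. It is proved in~\cite{AKSU} that
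\begin{equation}\label{eq:old}
\frac{m^2}{4(\Delta(H)+1)}\le AR_{FF}(H)\le(\tau+1)m\qquad\text{and}\qquad AR_{FF}(H)\le AR_o(H)\le m^2.
\end{equation}
For regular graphs the last bound is close to the truth.

\begin{theorem}\label{thm:online}
Every $d$-regular graph $H$ with $n$ vertices and $m\ge1$ edges satisfies $AR_o(H)=\Omega(m^2/\log n)$. In particular, $AR_o(K_n)=\Omega(n^4/\log n)$.
\end{theorem}
\begin{proof}
Choose a small constant $c>0$ and then a large constant $C$. If $d\le C\log n$, the claim follows from~\eqref{eq:old}. Otherwise let $f=\lceil m/2\rceil$ and $D=\lfloor cm^2/(n\log n)\rfloor\ge1$. Suppose that Builder can always win with at most $nD/8$ edges. Numbering her vertices in order of appearance, we may assume that they lie in $[n^6]$. Let Painter use the strategy of Section~\ref{sec:painter}.

For each copy of $H$ on $[n^6]$ and each set of at most $n/4$ of its vertices, fix $f$ edges of the copy that avoid this set. This defines at most $2^nn^{6n}$ graphs $F$. At most $n/4$ vertices ever reach degree $D$. So when Builder wins, one of these graphs $F$ is rainbow and has only light edges. By Lemma~\ref{lem:painter} and a union bound, this has probability less than $1$, a contradiction.
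\end{proof}

By~\eqref{eq:old}, a $d$-regular graph has $AR_{FF}(H)=\Theta(dn^2)$. Hence $AR_o(H)/AR_{FF}(H)=\Omega(d/\log n)$, which tends to infinity whenever $d/\log n$ does. This solves Problem~4 of~\cite{AKSU}.

\section{Concluding Remarks and Open Questions}

Theorem~\ref{thm:embed} can be applied to the coloring $\chi(xy)=x+y$ of the complete graph on an abelian group. It shows that the graphs in Theorem~\ref{thm:asymptotic} have injective labelings with distinct edge sums in every abelian group of order at least $(1+o(1))\max\{v(H),e(H)\}$. Such approximate harmonious labelings were known for trees~\cite{MPS} and for graphs of bounded degree~\cite{EGJ}.

Our formula for $AR_{loc}$ leaves out graphs with a vertex of degree $e(H)^{1-o(1)}$. By Proposition~\ref{prop:hubs}, they need a different parameter.

\begin{prob}
Determine the order of $AR_{loc}(H)$ without a condition on the maximum degree.
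\end{prob}

The assumption on $b(H)$ in Theorem~\ref{thm:size} is also needed. A greedy choice shows that $K_{n,n^3}\to K_{n,n}$, so $AR_s(K_{n,n})\le n^4$, which is far below $AR_{loc}(K_{n,n})^2$.

\begin{prob}
Determine the order of $AR_s(H)$ for regular graphs with $b(H)=o(e(H))$.
\end{prob}

Finally, a logarithmic gap remains in the online game.

\begin{prob}
Is $AR_o(K_n)=\Theta(n^4)$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{ABHP} P. Allen, J. B\"ottcher, J. Hladk\'y and D. Piguet, Packing degenerate graphs, \emph{Adv. Math.} 354 (2019), 106739.

\bibitem{A} N. Alon, Size and degree anti-Ramsey numbers, \emph{Graphs Combin.} 31 (2015), 1833--1839.

\bibitem{AJMP} N. Alon, T. Jiang, Z. Miller and D. Pritikin, Properly colored subgraphs and rainbow subgraphs in edge-colorings with local constraints, \emph{Random Structures Algorithms} 23 (2003), 409--433.

\bibitem{ALR} N. Alon, H. Lefmann and V. R\"odl, On an anti-Ramsey type result, in \emph{Sets, Graphs and Numbers}, Colloq. Math. Soc. J\'anos Bolyai 60 (1992), 9--22.

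\bibitem{APS} N. Alon, A. Pokrovskiy and B. Sudakov, Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles, \emph{Israel J. Math.} 222 (2017), 317--331.

\bibitem{AKSU} M. Axenovich, K. Knauer, J. Stumpp and T. Ueckerdt, Online and size anti-Ramsey numbers, \emph{J. Comb.} 5 (2014), 87--114; arXiv:1311.0539.

\bibitem{B} L. Babai, An anti-Ramsey theorem, \emph{Graphs Combin.} 1 (1985), 23--28.

\bibitem{BMMP} C. Bowtell, R. Montgomery, A. M\"uyesser and A. Pokrovskiy, A proof of Andersen's rainbow path conjecture for large $n$, arXiv:2608.06369.

\bibitem{CM} D. Christofides and K. Markstr\"om, Expansion properties of random Cayley graphs and vertex transitive graphs via matrix martingales, \emph{Random Structures Algorithms} 32 (2008), 88--100.

\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, A rainbow blow-up lemma for almost optimally bounded edge-colourings, \emph{Forum Math. Sigma} 8 (2020), e37; arXiv:1907.09950.

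\bibitem{GH} S. Gilboa and D. Hefetz, On degree anti-Ramsey numbers, \emph{European J. Combin.} 60 (2017), 31--41; arXiv:1507.07381.

\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{MPS} R. Montgomery, A. Pokrovskiy and B. Sudakov, Embedding rainbow trees with applications to graph labelling and decomposition, \emph{J. Eur. Math. Soc.} 22 (2020), 3101--3132; arXiv:1803.03316.

\bibitem{T} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.

\end{thebibliography}

\end{document}
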